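\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb,bm,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CS}{\mathscr{C}}
\newcommand{\bt}{{\bm{\theta}}}
\newcommand{\bv}{\bm{\vartheta}}
\newcommand{\by}{\bm{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{\overline{\Phi}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}

\begin{document}

\title{Consistency of $p$-norm based tests with dimension-dependent exponents: characterization, domination, adaptation}
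\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kock and Preinerstorfer showed that, in the $d$-dimensional Gaussian sequence model, one test of the global null can be consistent whenever some $p$-norm based test with a fixed exponent is. We determine how far this result extends. We first characterize the consistency set of the $p_d$-norm based test for every sequence $p_d\in(0,\infty]$. We then give a necessary and sufficient condition for a family of such sequences to be dominated by one test. It covers many families beyond the constant sequences, but it fails for the family of all sequences. The price of competing with all exponents is a standardized signal of $(8/9)^{1/4}\sqrt{\log\log d}$, and this constant is sharp. Finally, we characterize the alternatives that can be detected by any test invariant under permutations and sign changes. Competing with all these tests costs a factor of exact order $(\log d)^{1/4}$ in $\chi^2$-type information.
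\end{abstract}

\section{Introduction}

A standard way of testing whether a high-dimensional mean vanishes is to reject when a $p$-norm of the observations is large. Small exponents favor dense alternatives and large exponents favor sparse ones. The type of alternative is rarely known, so it has become common to combine several norms; see \cite{fan}, \cite{xu} and \cite{he}. \cite{kp}, henceforth KP, developed a theory of such combinations in the sequence model. They found the alternatives against which the $p$-norm based test is consistent for each fixed $p\in(0,\infty]$. Their main result (Theorem~5.1) constructs a single test that is consistent against all of these alternatives. \cite{kp24} transfer this result to tests of many moment equalities, again for fixed exponents.

Keeping the exponent fixed is a real restriction. The $p$-norm is tuned to means of size about $\sqrt{p/2}$, and sparse alternatives involve means of every size up to order $\sqrt{\log d}$. For diverging exponents $p_d$ the null distribution is well understood (\cite{bbm}, \cite{bog}), but much less is known about power. KP show that the $p_d$-norm based test dominates the supremum-norm based test if $\liminf p_d/\log d>2$, and \cite{gf} give some further power results. This leaves the following questions:
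\begin{itemize}
\item Against which alternatives is the $p_d$-norm based test consistent, for an arbitrary sequence $p_d$?
\item Can one test dominate all these tests? If not, which families can be dominated, and how much additional signal is needed to compete with all of them?
\item What happens if the competitors are all symmetric tests, whether norm based or not?
\end{itemize}

\subsection{Contributions}

We answer these questions for Gaussian errors and unrestricted alternatives.
\begin{itemize}
\item \emph{Characterization}: Theorem~\ref{thm:char} gives one criterion for consistency that is valid for every sequence $p_d\in(0,\infty]$. It shows that the exact condition for dominating the supremum-norm is $\liminf p_d/\log d>1$.
\item \emph{Domination}: Theorem~\ref{thm:dom} characterizes the families of sequences that one test can dominate. The domination statement of KP is a special case. No test dominates all sequences.
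\item \emph{Adaptation}: Theorem~\ref{thm:price} finds the price of competing with all exponents, including the sharp constant.
\item \emph{Symmetric tests}: Theorem~\ref{thm:sym} characterizes what symmetric tests can detect and finds the exact order of the price of competing with all of them.
\end{itemize}

Several ingredients come from earlier work. The form of our dominating test is that of KP. The lower bounds use mixtures and truncated second moments, as in \cite{is}. Iterated-logarithm penalties for adaptive testing go back to \cite{spok}. \cite{ing} studies adaptation in the present model from a minimax viewpoint, and scans over a growing list of likelihood ratios; see also \cite{dj}. Thus neither the appearance of $\log\log d$ in Theorem~\ref{thm:price} nor the idea of such a scan is new. What that theorem adds is the comparison with the best exponent at every point of $\R^d$, and the constant for this comparison.

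Hellinger criteria for i.i.d.\ sparse mixtures are given by \cite{cw} and \cite{dija}. \cite{wein} describes the permutation invariant oracle test, and \cite{hnw} bound $\chi^2$-divergences of permutation mixtures through permanents. The mechanism behind our rate $(\log d)^{1/4}$ is that of testing against an orthant (\cite{wwg}), with a sparse prior as in \cite{bar}. Here the orthant has dimension of order $\sqrt{\log d}$.

\section{Framework}

\subsection{Model and testing problem}

We observe $\by=(y_1,\dots,y_d)$, where $y_i=\theta_i+\varepsilon_i$ and the $\varepsilon_i$ are i.i.d.\ standard normal. We test $\bt=\bm 0$ against $\bt\in\R^d\setminus\{\bm 0\}$. Probability and expectation are written $\P_\bt$ and $\E_\bt$, or $\P_0$ and $\E_0$ under the null. Limits are taken as $d\to\infty$.

The letter $Z$ denotes a standard normal variable, with density $\phi$, cdf $\Phi$ and $\Pb=1-\Phi$. We put $G(x)=\P(|Z|>x)$ and define $t=t_d$ by $dG(t)=1$, so that $t^2\sim2\log d$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$ and all large $d$, and $A\asymp B$ if also $B\lesssim A$.

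\subsection{Tests, asymptotic size, and consistency sets}

We use the terminology of KP. A test is a sequence of measurable maps $\psi_d:\R^d\to[0,1]$. It belongs to $\T_\alpha$ if $\E_0\psi_d\to\alpha$. Its \emph{consistency set} $\CS(\psi_d)$ consists of the arrays $\bv=\{\bt_d:d\in\N\}$, $\bt_d\in\R^d$, with $\E_{\bt_d}\psi_d\to1$. One test \emph{dominates} another if its consistency set contains that of the other. For exponents $p_d\in(0,\infty]$ and critical values $\kappa_d$, the \emph{$p_d$-norm based test} $\{p_d,\kappa_d\}$ rejects if $\|\by\|_{p_d}\ge\kappa_d$.

\section{Consistency sets of $p_d$-norm based tests}

For an even function $f$, the mean shift of $\sum_if(y_i)$ is
\[
\Delta_\bt f=\sum_{i=1}^d\big(\E f(\theta_i+Z)-\E f(Z)\big).
\]
For $p\in[1,\infty)$ define $b_p=b_{d,p}$ and $f_p=f_{d,p}$ by
\[
f_p(x)=\min(|x|/b_p,1)^p,\qquad d\,\E f_p(Z)^2=1 .
\]
Put $b_\infty=t$ and $f_\infty(x)=\one\{|x|>t\}$. Then $b_p$ is non-increasing in $p$ and $b_p\ge t$; its size is given in Lemmas~\ref{lem:match} and~\ref{lem:large}. For $p<1$ put $f_p(x)=|x|^p/(p\sqrt d)$. Finally, let
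\[
\delta_p(\bt)=\Delta_\bt f_p,\qquad
S_p(\bt)=\begin{cases}\delta_p(\bt)&\text{if }p<1,\\[2pt]
\delta_p(\bt)+\dfrac{(\|\bt\|_\infty-b_p)_+}{1+b_p/p}&\text{if }p\in[1,\infty].\end{cases}
\]
Thus $\delta_p$ is a standardized mean shift, in which each coordinate is capped at the level where it alone would move the statistic by one unit. The second term of $S_p$ accounts for a single very large coordinate.

\begin{theorem}\label{thm:char}
Let $p_d\in(0,\infty]$ be any sequence and let $\{p_d,\kappa_d\}\in\T_\alpha$, $\alpha\in(0,1)$. Then
\[
\bv\in\CS(\{p_d,\kappa_d\})\quad\Leftrightarrow\quad S_{p_d}(\bt_d)\to\infty .
\]
The same equivalence holds along every subsequence.
\end{theorem}

The consistency set therefore does not depend on $\alpha\in(0,1)$ or on the critical values, and we denote it by $\CS(p_d)$. Constant sequences are the cases treated in Theorems~3.1 and~3.5 of KP. The next result sharpens their Theorem~3.7.

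\begin{corollary}\label{cor:sup}
We have $\CS(\infty)\subseteq\CS(p_d)$ if and only if $\liminf p_d/\log d>1$. We have $\CS(\infty)=\CS(p_d)$ if and only if $\liminf p_d/\log d>2$.
\end{corollary}

\section{Tests that dominate families of $p_d$-norm based tests}

\begin{question}\label{q:dom}
For which families $\mathcal P$ of sequences of exponents is there a $\psi_d\in\T_\alpha$ with $\CS(p_d)\subseteq\CS(\psi_d)$ for every $(p_d)\in\mathcal P$?
\end{question}

The answer depends on measuring exponents on the right scale. With $r=\min(\sqrt{2p},2t)$, define
\[
\rho_d(p)=\begin{cases}r&\text{if }r\le t,\\ t+\log(1+r-t)&\text{if }r>t.\end{cases}
\]
This is a square-root scale up to $p=t^2/2\sim\log d$, followed by a logarithmic scale. For $P\subseteq(0,\infty]$ let
\[
n_d(P)=\#\{\lfloor\rho_d(p)\rfloor:p\in P\}
\]
be the number of unit cells that $P$ meets. We call $\mathcal P$ \emph{thin} if there are sets $P_{m,d}\subseteq(0,\infty]$, $m\in\N$, such that
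\begin{enumerate}
\item[(i)] $\sup_dn_d(P_{m,d})<\infty$ for every $m$, and
\item[(ii)] for every $(p_d)\in\mathcal P$ there is an $m$ with $p_d\in P_{m,d}$ for all large $d$.
\end{enumerate}
We also use the grid
\[
\Q_d=\{q\in[1,2t^2]:\rho_d(q)-t\in\mathbb Z\}\cup\{1,2t^2,\infty\},
\]
which has $|\Q_d|\asymp\sqrt{\log d}$ elements.

\begin{theorem}\label{thm:dom}
Let $\alpha\in(0,1)$. A test as in Question~\ref{q:dom} exists if and only if $\mathcal P$ is thin.

If $\mathcal P$ is thin, there are sequences $q_{j,d}\in\Q_d$, $j\in\N$, for which the following test has the required property. Take $\alpha_j>0$ with $\sum_j\alpha_j\le\alpha$, integers $m_d\to\infty$, and $\kappa_{j,d}$ with $\P_0(\|\by\|_{q_{j,d}}\ge\kappa_{j,d})=\alpha_j$. Set
\begin{equation}\label{eq:test}
\psi_d=\one\Big\{\max_{j\le m_d}\kappa_{j,d}^{-1}\|\by\|_{q_{j,d}}\ge c_d\Big\},
\end{equation}
where $c_d\le1$ makes the size equal to $\alpha$.
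\end{theorem}

\begin{example}
Countable unions of thin families are thin. Hence one test of the form~\eqref{eq:test} dominates all of the following at once:
\begin{enumerate}
\item all bounded sequences;
\item all sequences with $\liminf p_d/\log d>1$;
\item any prescribed countable list of sequences, and all sequences within bounded $\rho_d$-distance of a member of the list.
\end{enumerate}
The family in Theorem~5.1 of KP, the constant sequences in $(0,\infty]$, is contained in the first two classes.
\end{example}

\begin{example}
An uncountable family whose pairwise $\rho_d$-distances diverge is not thin, because infinitely many of its members would share the same $m$ in~(ii). So no test dominates $\{c\log d:0<c<1\}$. The logarithmic part of the scale matters too: no test dominates $\{\log d+(\log d)^c:1/2<c<1\}$.
\end{example}

\begin{corollary}\label{cor:prod}
Let $P_d\subseteq(0,\infty]$ be non-empty and $\alpha\in(0,1)$. Some test in $\T_\alpha$ dominates all sequences with $p_d\in P_d$ if and only if $\sup_dn_d(P_d)<\infty$. In particular, if $\omega_d\to\infty$, however slowly, no test dominates all sequences with $p_d\le\omega_d$.
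\end{corollary}

\section{The price of adapting to all exponents}

Let $\delta^*(\bt)=\sup_{p\in(0,\infty]}\delta_p(\bt)$. By Theorem~\ref{thm:char}, a statistician who knows the best exponent is consistent as soon as $\delta^*(\bt_d)\to\infty$. By Corollary~\ref{cor:prod} no single test can match this. We now determine how large $\delta^*$ must be. Put
\[
c_*=(8/9)^{1/4}\approx0.971 .
\]

\begin{theorem}\label{thm:price}
\begin{enumerate}
\item There is a test $\chi_d\in\T_0$ that is consistent against every array with
\[
\liminf_{d\to\infty}\frac{\delta^*(\bt_d)}{\sqrt{\log\log d}}>c_* .
\]
\item For every $\alpha\in[0,1)$, $\psi_d\in\T_\alpha$ and $c<c_*$, there is an array with $\delta^*(\bt_d)\ge c\sqrt{\log\log d}$ for all large $d$ and $\limsup\E_{\bt_d}\psi_d\le\alpha$.
\end{enumerate}
\end{theorem}

Since $\chi_d$ has asymptotic size $0$, it is a power enhancement component in the sense of \cite{fan}. The test $\max(\psi_d,\chi_d)$, with $\psi_d$ from~\eqref{eq:test}, has the positive properties in both Theorems~\ref{thm:dom} and~\ref{thm:price}.

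The constant $c_*$ is the limit, as $p\to\infty$, of the correlation between $|Z|^p$ and $\cosh(\sqrt{p/2}\,Z)$. A union bound over the exponents would suggest the constant $1$. The test $\chi_d$ does better by using hyperbolic cosines in place of powers.

\section{Competing with all symmetric tests}

A test is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Tests based on symmetric norms are symmetric. So are all symmetric combinations of the two-sided $p$-values, such as higher criticism. We call $\bv$ \emph{symmetrically detectable} if some symmetric test in $\T_0$ is consistent against it. The test may depend on $\bv$. Define
\[
w_\bt(x)=\sum_{i=1}^de^{-\theta_i^2/2}\big(\cosh(\theta_ix)-1\big),\qquad
I(\bt)=\frac1d\,\E\big[w_\bt(Z)^2;|Z|\le t\big]+\delta_\infty(\bt)^2 .
\]
The index $I$ is a truncated $\chi^2$-type information of the empirical distribution of the $|\theta_i|$.

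\begin{theorem}\label{thm:sym}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item An array is symmetrically detectable if and only if $I(\bt_d)+(\|\bt_d\|_\infty-t)_+\to\infty$.
\item There is a symmetric test in $\T_\alpha$ that is consistent against every array with
\[
\frac{I(\bt_d)}{(\log d)^{1/4}}+(\|\bt_d\|_\infty-t)_+\to\infty .
\]
\item For every $\psi_d\in\T_\alpha$ and every sequence $\omega_d\to0$, there is a symmetrically detectable array with $I(\bt_d)\ge\omega_d(\log d)^{1/4}$ for all large $d$ and $\limsup\E_{\bt_d}\psi_d\le\alpha$.
\end{enumerate}
\end{theorem}

The proof shows that $p$-norms carry all the information available to symmetric tests. Let $\bar f_q(x)=f_q(\min(|x|,t))$ for $q<\infty$, and let $\bar f_\infty=f_\infty$. Then, uniformly in $\bt$,
\begin{equation}\label{eq:ID}
1+I(\bt)\asymp1+D(\bt),\qquad\text{where }D(\bt)=\sum_{q\in\Q_d}(\Delta_\bt\bar f_q)^2 .
\end{equation}
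The test in Part~2 is based on the sum of the squared centered statistics $\sum_i\bar f_q(y_i)$ over the grid, rather than on their maximum.

\section{Conclusion}

The domination theorem of KP extends exactly to the thin families of exponents. Beyond them domination is impossible. We have determined the loss relative to all exponents with its constant, and the loss relative to all symmetric tests up to a constant factor. Our proofs use Gaussianity throughout. We have not extended them to the non-Gaussian errors that KP allow for fixed exponents.

\appendix

\section{Proofs of the results in the main part of the paper}

Throughout, $d$ is large and is often dropped from the notation. An even function is called \emph{increasing} if it is non-decreasing on $[0,\infty)$. For $s\in\R$ put $\Delta_sf=\E f(s+Z)-\E f(Z)$. The density of $|s+Z|$ with respect to the law of $|Z|$ is the increasing function $L_s(x)=e^{-s^2/2}\cosh(sx)$. We write
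\[
N_\bt(x)=\sum_i\P(|\theta_i+Z|>x),\qquad H_\bt=N_\bt-dG,\qquad N=N_\bt(t)=1+\delta_\infty(\bt).
\]
We use the standard bounds $x\le\phi(x)/\Pb(x)\le x_++1$. They give $d\phi(t)\asymp t$ and $dG(t+K/t)\to e^{-K}$ for fixed $K\in\R$. They also give
\begin{equation}\label{eq:tail}
\Pb(x')\le\Pb(x)e^{-(x'^2-x^2)/2}\qquad(0\le x\le x'),
\end{equation}
and hence $d\ge e^{t^2/2}$. We shall use Harris's inequality, which says that two decreasing events in independent real variables are positively correlated.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The ratio $N_\bt/(dG)$ is at least $1$ and non-decreasing. For increasing $f$ we have $\Delta_\bt f=\Cov(f(Z),w_\bt(Z))\ge0$. If $f$ is absolutely continuous, this equals $\int_0^\infty f'H_\bt$.
\item If $f$ is increasing and $0\le f\le1$, then $\sum_i\E_\bt f(y_i)^2\le d\,\E f(Z)^2+2\Delta_\bt f$. In particular $N_\bt(b_p)\le1+2\delta_p$ for $p\ge1$.
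\item Let $f,g\ge0$ be increasing, with $f(1/2)\le f(1)/2$ and $g(1/2)\le g(1)/2$. Then $\Cov(f(Z),g(Z))\gtrsim\E f(Z)g(Z)$. This applies to $w_\bt$, and to $f_p$ and $\bar f_p$ for $1\le p<\infty$.
\item If $u\ge1$, $\|\bt\|_\infty\le u+M$ and $N_\bt(u)\le M$, then $\P_\bt(\|\by\|_\infty\le u)\ge c_M>0$, with $c_M$ depending only on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because each $L_s$ is increasing with $\E L_s(Z)=1$, and $w_\bt-\sum_iL_{\theta_i}$ is constant. For Part 2, note that $2f-f^2$ is increasing.

For Part 3, let $Z'$ be an independent copy of $Z$. The covariance equals $\frac12\E(f(Z)-f(Z'))(g(Z)-g(Z'))$, and the integrand is non-negative. Restrict it to $\{|Z|\ge1,|Z'|\le1/2\}$ and use $\E[fg;|Z|\ge1]\ge G(1)\E fg$.

For Part 4, each $q_i=\P_\bt(|y_i|>u)$ is at most $1-c$, where $c=\Phi(-M)-\Phi(-M-2)$. Hence $\prod_i(1-q_i)\ge e^{-M/c}$.
\end{proof}

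\begin{lemma}\label{lem:second}
Let $\Pi$ be a prior on $\R^d$ whose mixture has likelihood ratio $\Lambda$ with respect to $\P_0$. Let $0\le\Lambda'\le\Lambda$ and $\eta=1-\E_0\Lambda'$. Every test $\psi$ satisfies
\[
\int\E_\bt\psi\,\Pi(d\bt)\le\E_0\psi+\eta+\big(\E_0\Lambda'^2-1+2\eta\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $\E_0\psi\Lambda\le\eta+\E_0\psi+\E_0|\Lambda'-1|$. Apply the Cauchy--Schwarz inequality.
\end{proof}

We write $\Pi(a,\pi)$ for the prior with i.i.d.\ coordinates equal to $a$, $-a$ and $0$ with probabilities $\pi/2$, $\pi/2$ and $1-\pi$. Its likelihood ratio is $\prod_i(1-\pi+\pi L_a(y_i))$.

The next lemma matches an exponent $p\in[1,2t^2]$ with an amplitude. Put
\[
a=\sqrt{p/2},\qquad z=2a-t,\qquad x_p=\min(2a,t),\qquad h_p=\frac1{1+z_+},
\]
\[
e_a(x)=\frac{e^{ax-a^2}}{\sqrt{\Pb(z)}},\qquad\sigma(a)=e^{a^2/2}\sqrt{\Pb(z)} .
\]
Then $\sigma(a)e_a(x)=e^{ax-a^2/2}$, and
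\begin{equation}\label{eq:ea}
e_a(x)^2\phi(x)=\phi(x-2a)/\Pb(z).
\end{equation}

\begin{lemma}\label{lem:match}
The following hold uniformly in $p,p'\in[1,2t^2]$, where $a'$ and $z'$ correspond to $p'$.
\begin{enumerate}
\item $b_p^{2p}\asymp d\,x_p^{2p}\phi(x_p)h_p$. If $z\ge0$, then $b_p=t+(\log(th_p)+O(1))/t$.
\item For fixed $C_0$ and $x\in[1/4,t]$ with $|x-x_p|\le C_0h_p$, we have $d\,f_p(x)^2\phi(x)\asymp e_a(x)^2\phi(x)\asymp1/h_p$, with constants depending on $C_0$.
\item $f_p\lesssim e_a/\sqrt d$ on $[0,t]$.
\item $\int_{-\infty}^te_ae_{a'}\phi\lesssim e^{-|\rho_d(p)-\rho_d(p')|/2}$.
\item $\Delta_af_p\gtrsim\sigma(a)/\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\lambda(x)=2p\log x-x^2/2$. Then $\lambda'(x)=(2a-x)(2a+x)/x$ and $\lambda''\le-1$. Also $\lambda''\ge-17$ on $[x_p/2,\infty)$.

If $z\le0$, then $b_p^{2p}/d=\E\min(|Z|,b_p)^{2p}$ lies between $\E[|Z|^{2p};|Z|\le2a]$ and $\E|Z|^{2p}$. Both are of order $e^{\lambda(2a)}$, which is the claim.

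Let $z\ge0$ and $u=t+v/t$ with $0\le v\le2\log t$. Then $\lambda'(u)\ge-o(1)$ and $1+\lambda'(u)\asymp1+z$, so $\int_0^ue^\lambda\asymp e^{\lambda(u)}h_p$. Moreover $G(u)\asymp\phi(u)/t\lesssim\phi(u)h_p$. Hence
\[
d\,\E\min(|Z|/u,1)^{2p}\asymp d\phi(u)h_p\asymp th_pe^{-v}.
\]
Since $1/2\le th_p\le t$ and $b_p\ge t$, it follows that $b_p=t+v/t$ with $v=\log(th_p)+O(1)$. For this $v$ we have $vz/t=O(1)$. Therefore $(b_p/t)^{2p}=\exp(v(1+z/t)^2+o(1))\asymp th_p\asymp d\phi(t)h_p$.

\textbf{2.} At $x=x_p$ the claim follows from Part 1 and~\eqref{eq:ea}. On the stated range both logarithmic derivatives, $\lambda'(x)$ and $2a-x$, are $O(1/h_p)$.

\textbf{3.} By concavity of the logarithm, $(x/x_p)^p\le e^{p(x-x_p)/x_p}$. If $z\le0$, then $p/x_p=a$. If $z>0$, then $p/x_p\ge a$ and $x\le x_p$. In both cases $f_p(x)\le f_p(x_p)e^{a(x-x_p)}$, and Part 2 applies.

\textbf{4.} Let $R=\Pb/\phi$, so that $R(z)\asymp e^{z_-^2/2}/(1+z_+)$. The integral equals $R((z+z')/2)/\sqrt{R(z)R(z')}$. If $z,z'\le0$, this is of order $e^{-(z-z')^2/8}$. If $0\le z\le z'$, it is of order $\sqrt{(1+z)/(1+z')}$. If $z<0<z'$, it is at most a constant times
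\[
e^{-z^2/8}\frac{\sqrt{1+z'}}{1+(z'-|z|)_+}\le e^{-z^2/8}\frac{1+|z|}{\sqrt{1+z'}} .
\]
Since $\rho_d(p)=t-z_-+\log(1+z_+)$, each case gives the claim.

\textbf{5.} On $[x_p-h_p,x_p]$ we have $e^{-a^2/2}(\cosh(ax)-1)\gtrsim\sigma(a)e_a(x)$. By Lemma~\ref{lem:basic}(1,3) and Part 2,
\[
\Delta_af_p\gtrsim\sigma(a)\int_{x_p-h_p}^{x_p}f_pe_a\phi\gtrsim\sigma(a)/\sqrt d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
For each $\gamma>1$ there is a constant $C_\gamma$ with the following properties. Fix $K\in\R$, let $u=t+K/t$, and let $d$ be large.
\begin{enumerate}
\item For $p\in[\gamma t^2,\infty]$, we have $d\,\E\min(|Z|/u,1)^p\le C_\gamma e^{-K}$ and $\delta_p\le C_\gamma N$.
\item For $p\in[\gamma t^2/2,\infty]$, we have $b_p\le t+C_\gamma/t$ and $N\le C_\gamma(1+\delta_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $p=\infty$ is immediate. For $x\le u$ we have $-xG'(x)/G(x)\le u(u+1)$, so $G(x)\le G(u)(u/x)^{u(u+1)}$. Thus, for $p>u(u+1)$,
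\begin{equation}\label{eq:hazard}
\E\min(|Z|/u,1)^p=\int_0^upx^{p-1}u^{-p}G(x)\,dx\le\frac{p\,G(u)}{p-u(u+1)} .
\end{equation}
This gives the first bound. Applied to $2p$ with $K$ large, it gives the bound on $b_p$. By Lemma~\ref{lem:basic}(1), for $u\le t$,
\begin{equation}\label{eq:Nbound}
\sum_i\E_\bt\min(|y_i|/u,1)^p\le Nd\,\E\min(|Z|/u,1)^p .
\end{equation}
With $u=t$ this bounds $\delta_p$. Finally, $1+2\delta_p\ge N_\bt(b_p)\ge NdG(b_p)$, and $dG(b_p)$ is bounded away from zero.
\end{proof}

\begin{lemma}\label{lem:interp}
For every $p\in(0,\infty]$ there are $q,q'\in\Q_d$ within $\rho_d$-distance $2$ of $p$ such that
\[
\delta_p\lesssim1+\delta_q+\delta_{q'}+\delta_\infty\qquad\text{whenever }\|\bt\|_\infty\le2t .
\]
\end{lemma}

\begin{proof}
For $p\ge2t^2$ use Lemma~\ref{lem:large}.

For $1\le p\le2t^2$ write $p=(1-\tau)q+\tau q'$ with consecutive grid points $q<q'$ and $\tau\in[0,1]$. Note that $t^2/2\in\Q_d$. If $q'\le t^2/2$, Lemma~\ref{lem:match}(1) shows that $\log b_p^{2p}=\log d+p\log(2p/e)+O(1)$. Here the main term has second derivative $1/p$, and $(q'-q)^2\lesssim q$. If $q\ge t^2/2$, then $\log b_p^{2p}=(2p+1)\log t+\log h_p+O(1)$, and $\log h_p$ varies by at most $1$ on $[q,q']$. In both cases $b_p^p\asymp(b_q^q)^{1-\tau}(b_{q'}^{q'})^\tau$ and $q\asymp q'$. Hence, on $(0,t)$,
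\[
f_p'\lesssim(f_q')^{1-\tau}(f_{q'}')^\tau\le f_q'+f_{q'}' .
\]
Integrate against $H_\bt$ and use $\int_t^\infty f_p'H_\bt\le N$.

For $p<1$ take $q=q'=1$, and note that $b_1\asymp\sqrt d$. Since $L_s\ge e^{-s^2/2}$, we have $H_\bt(x)\le x\sum_i(1-e^{-\theta_i^2/2})=x\,\E w_\bt(Z)$. Therefore
\[
\sqrt d\,\delta_p=\int_0^\infty x^{p-1}H_\bt(x)\,dx\le\E w_\bt(Z)+b_1\delta_1+\int_{b_1}^\infty N_\bt .
\]
The last integral is $o(1)$ because $\|\bt\|_\infty\le2t$. By Lemma~\ref{lem:basic}(3), $\delta_1\gtrsim\E f_1(Z)\,\E w_\bt(Z)\gtrsim\E w_\bt(Z)/\sqrt d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

Write $p=p_d$, $b=b_p$ and $S=S_p(\bt_d)$. We may pass to subsequences freely. It suffices to show, in each of the three cases below, that the power tends to $1$ if $S\to\infty$, and that its limit inferior is less than $1$ if $S\le M$ for a constant $M$. Constants in this proof may depend on $M$, $\alpha$ and $\gamma$.

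\textbf{Case 1: $p<1$.} Let $v(x)=(|x|^p-1)/p$. The test rejects for large values of
\[
T=d^{-1/2}\sum_i\big(v(y_i)-\E v(Z)\big),
\]
which has mean $S$. Put $m=\max(|s|,1)$ and $X=|s+Z|$. If $X\ge m/2$, then $|v(X)-v(m)|\le2(|Z|+1)$. If $X<m/2$, then $|v(X)-v(m)|\le m\log(m/X)$, and the density of $X$ on this range is $O(e^{-m^2/8})$. So the fourth central moments of $v(s+Z)$ are bounded uniformly in $s$ and $p$. Hence $T-S$ is tight, also under the null, and the critical values for $T$ are bounded. If $S\to\infty$, the power tends to $1$.

Let $S\le M$. Each $|\theta_i|>1$ contributes at least a constant times $d^{-1/2}$ to $S$, so there are $O(\sqrt d)$ such coordinates. For $|s|\le1$ the variance of $v(s+Z)$ is bounded below, because $v(2)-v(1)\ge\log2$. By Lyapunov's theorem $T$ is asymptotically normal, with bounded mean and with variance bounded away from zero. The power thus stays away from $1$.

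\textbf{Case 2: $p\ge1$ and $p/t^2\to\gamma\le1$.} Let $F(x)=(|x|/b)^p$ and $f=f_p=\min(F,1)$. The test rejects if
\[
T=\sum_iF(y_i)-d\,\E f(Z)\ge\bar\kappa_d
\]
for suitable $\bar\kappa_d$. Let $X_i=|\varepsilon_i|$, and let $T_0$ be the statistic evaluated at the $X_i$.

\emph{Tightness.} The sum $\sum_i(f(X_i)-\E f(Z))$ has variance at most $1$. The expected number of $i$ with $F(X_i)>1$ is at most $1$. By~\eqref{eq:tail}, for $K>1$,
\[
\P\big(\max_iF(X_i)>K\big)\le dG(bK^{1/p})\le K^{-b^2/p}\le K^{-1/2}.
\]
So $T_0$ is tight, and $\bar\kappa_d$ is bounded.

\emph{Sufficiency.} The variable $\sum_i(f(y_i)-\E f(Z))\le T$ has mean $\delta_p$ and variance at most $1+2\delta_p$. So the power tends to $1$ if $\delta_p\to\infty$. Suppose instead that $r=(|\theta_i|-b)/(1+b/p)\to\infty$ for some $i=i_d$. With probability tending to one, $|y_i|\ge b(1+r/p)$, and then $F(y_i)\ge1+r$. Since $T-F(y_i)$ is stochastically at least $T_0-F(X_i)$, which is tight, the power again tends to $1$.

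\emph{The null limit is unbounded below.} Pass to a subsequence on which $T_0$ converges in law to $T_\infty$. The summands are infinitesimal. Hence $T_\infty$ is infinitely divisible, and its L\'evy measure satisfies $\nu(u,\infty)=\lim d\,\P(F(Z)>u)$ at continuity points $u>0$ \citep[\S\S24--25]{gk}. If an infinitely divisible law is bounded below, then it has no Gaussian part and $\int_0^1\nu(u,\infty)\,du<\infty$ \citep[Theorem~24.7]{sato}.

If $\nu(0,\infty)=0$, then $T_0=\sum_i(f(X_i)-\E f(Z))+o_\P(1)$ and Lindeberg's condition holds. Since $d\Var f(Z)\gtrsim1$ by Lemma~\ref{lem:basic}(3), $T_\infty$ is a non-degenerate normal variable.

Otherwise take a continuity point $u_0$ with $\nu(u_0,\infty)>0$, and let $x_0=bu_0^{1/p}$. Then $dG(x_0)$ has a positive finite limit, so $x_0\sim t$. Let $p'=\max(p,t^2)\sim t^2$. For $u<u_0$, \eqref{eq:tail} gives
\[
d\,\P(F(Z)>u)\ge dG(x_0)\exp\Big(\tfrac12x_0^2\big(1-(u/u_0)^{2/p'}\big)\Big)\to\nu(u_0,\infty)\frac{u_0}u .
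\]
So $\int_0^1\nu(u,\infty)\,du=\infty$. In either case $T_\infty$ is unbounded below.

\emph{Necessity.} Let $S\le M$, $A=e^M$ and $F_A=\min(F,A)$. Lemma~\ref{lem:basic}(2,4), with $u=b(1+M/p)$, shows that $\{\max_iF(y_i)\le A\}$ has probability bounded away from zero. By Harris's inequality for the $|y_i|$, it suffices to show the same for the event
\begin{equation}\label{eq:event}
\sum_iF_A(y_i)-d\,\E f(Z)<\bar\kappa_d .
\end{equation}
By the quantile coupling, there are functions $Y_i\ge X_i$ of $X_i$ that have the law of $|y_i|$. The variables $R_i=F_A(Y_i)-F_A(X_i)$ are non-negative, and
\[
\sum_i\E R_i\le\delta_p+AN_\bt(b)\le B:=M+A(1+2M).
\]
Choose a continuity point $v<\inf_d\bar\kappa_d-2B$ of the law of $T_\infty$, and put $\pi=\P(T_\infty\le v)>0$. The variable $T_0-F(X_i)\le T_0$ is independent of $R_i$. Its law does not depend on $i$ and converges to that of $T_\infty$. Hence
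\[
\E\Big[\sum_iR_i;\,T_0\le v\Big]\le B\big(\pi+o(1)\big).
\]
By Markov's inequality, $\P(T_0\le v,\ \sum_iR_i\le2B)\ge\pi/2-o(1)$. On this event~\eqref{eq:event} holds with $Y_i$ in place of $y_i$.

\textbf{Case 3: $p\ge\gamma t^2$ for some $\gamma>1$, including $p=\infty$.} By Lemma~\ref{lem:large}, $S$ is bounded or divergent together with $N+(\|\bt\|_\infty-t)_+$.

For $u=t+K/t$, Markov's inequality and Lemma~\ref{lem:large} give $\P_0(\|\by\|_p\ge u)\le C_\gamma e^{-K}$. On the other hand, $\P_0(\|\by\|_p\ge u)\ge\P_0(\|\by\|_\infty\ge u)\to1-\exp(-e^{-K})$. Hence $|\kappa_d-t|\le K_0/t$ for some constant $K_0$.

If $N\to\infty$, then $N_\bt(t+K_0/t)\to\infty$ by Lemma~\ref{lem:basic}(1), so $\P_\bt(\|\by\|_\infty\le t+K_0/t)\to0$. The same conclusion holds if $\|\bt\|_\infty-t\to\infty$. Since $\|\by\|_p\ge\|\by\|_\infty$, the power tends to $1$.

Now let $S\le M$ and $u=t-K/t$ with $K>K_0$. Then $N_\bt(u)\le NdG(u)$ is bounded, so $\P_\bt(\|\by\|_\infty\le u)$ is bounded away from zero. This settles $p=\infty$. For finite $p$, \eqref{eq:Nbound} and Lemma~\ref{lem:large} give
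\[
\P_\bt\Big(\sum_i\min(|y_i|,u)^p\ge\kappa_d^p\Big)\le(u/\kappa_d)^pC_\gamma Ne^K\le C_\gamma Ne^{K-\gamma(K-K_0)} .
\]
This is at most $1/2$ for a large fixed $K$. By Harris's inequality, the test accepts with probability at least $\frac12\P_\bt(\|\by\|_\infty\le u)$. \qed

\subsection{Proof of Corollary~\ref{cor:sup}}

Both ``if'' statements follow from Theorem~\ref{thm:char} and Lemma~\ref{lem:large}. For the converses it suffices to work along a subsequence with $p/t^2\to\gamma\le1$. In the remaining dimensions we take a coordinate so large that both tests are consistent.

Let $\gamma\le1/2$ and $s=(1-\gamma/4)t$. We claim that $\Delta_sf_p=o(\P(|s+Z|>t))$.

Suppose $\gamma=0$, so that $s=t$. For $p\ge1$, Lemma~\ref{lem:match}(1) gives $b_p/t\gtrsim e^{t^2/(4p)}\sqrt p/t\to\infty$, so $\Delta_tf_p\le\E|t+Z|/b_p\to0$. For $p<1$, the bound $H_\bt(x)\le x$ for a single coordinate gives $\Delta_tf_p\le(1+\E|t+Z|)/\sqrt d\to0$.

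Suppose $\gamma>0$. Lemma~\ref{lem:match}(1) and the monotonicity of $b_p$ give $t(b_p-t)\to\infty$. Fix $K>0$ and let $u=t+K/t\le b_p$. The hazard rate of $|s+Z|$ at $x$ is at most $2(x-s)_++2$, which is at most $2p/(3x)$ on $(0,u]$. Arguing as in~\eqref{eq:hazard},
\[
\E f_p(s+Z)\le3\P(|s+Z|>u)\le6e^{-\gamma K/4}\P(|s+Z|>t).
\]
Since $K$ is arbitrary, the claim follows.

Now set $k$ coordinates equal to $s$ and the others equal to $0$, where $k\P(|s+Z|>t)\to\infty$ sufficiently slowly. This is possible because $\P(|s+Z|>t)\ge d^{-1/2}$. Then $S_\infty\to\infty$ and $S_p\to0$, so $\CS(\infty)\not\subseteq\CS(p_d)$.

Finally let $1/2<\gamma\le1$, and take all $\theta_i=1/t$. Then $N\le dG(t-1/t)$ is bounded, and so is $S_\infty$. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:large}(2), there is a $c>0$ such that for every fixed $K$ and large $d$,
\[
\delta_p\ge c\,d\,\E\big[(|Z|/t)^p;\,t-K/t\le|Z|\le t\big]\to c\int_0^Ke^{(1-\gamma)v}\,dv\ge cK .
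\]
Hence $S_p\to\infty$, and $\CS(p_d)\ne\CS(\infty)$. \qed

\subsection{Proof of Theorem~\ref{thm:dom}}

\textbf{Sufficiency.} For each $m$, the number of grid points within $\rho_d$-distance $2$ of $P_{m,d}$ is bounded in $d$. These points can therefore be listed by finitely many sequences. Enumerate all these sequences, for all $m$, together with the constant sequence $\infty$, as $q_{j,d}$, $j\in\N$.

A union bound and continuity show that $c_d\le1$ exists. For fixed $j$ and large $d$, the test $\psi_d$ rejects whenever $\{q_{j,d},\kappa_{j,d}\}$ does.

Let $(p_d)\in\mathcal P$ and $S_{p_d}(\bt_d)\to\infty$. Every subsequence has a further subsequence on which $S_\infty$ either diverges or is bounded. In the bounded case, $\|\bt_d\|_\infty\le2t$ eventually, and $\delta_{p_d}\to\infty$ because $S_p\le\delta_p+S_\infty$. By Lemma~\ref{lem:interp} we then have $\delta_{q_{j,d}}\to\infty$ for one fixed $j$ along a further subsequence. In both cases Theorem~\ref{thm:char} shows that the power of $\psi_d$ tends to $1$ along the subsequence obtained. Hence $\bv\in\CS(\psi_d)$.

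\textbf{Necessity.} Let $\psi_d\in\T_\alpha$ dominate $\mathcal P$. Put $\beta=(1+\alpha)/2$ and
\[
P_{m,d}=\{p:\E_\bt\psi_d\ge\beta\text{ for all }\bt\in\R^d\text{ with }S_p(\bt)\ge m\}.
\]
Suppose that (ii) fails for some $(p_d)\in\mathcal P$. Then there are $d_1<d_2<\dots$ and vectors $\bt_{d_m}$ with $S_{p_{d_m}}(\bt_{d_m})\ge m$ at which the power is less than $\beta$. Complete them to an array with $S_{p_d}(\bt_d)\to\infty$. By Theorem~\ref{thm:char} this contradicts domination.

Suppose that (i) fails for some $m$. Exponents with $p<1$ or $\sqrt{p/2}>5t/8$ meet a bounded number of cells. So for every $n$ there are arbitrarily large $d$ for which $P_{m,d}$ contains exponents $p_1,\dots,p_n\ge1$ in distinct cells with $a_j=\sqrt{p_j/2}\le5t/8$. We choose constants $M$, $K$ and $n$, in this order, and then let $d\to\infty$ through such dimensions. Let
\[
\pi_j=\frac M{\sqrt d\,\sigma(a_j)},\qquad\Pi_j=\Pi(a_j,\pi_j),
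\]
and let $\Lambda_j$ be the corresponding likelihood ratio.

\emph{The power is at least $\beta$.} By the Cauchy--Schwarz inequality, $\sigma(a)\ge\Phi(t-a)\ge1/2$, so $\pi_j\to0$. Also $d\pi_j\ge Me^{t^2/4-a_j^2/2}\to\infty$. With $\Pi_j$-probability tending to one, at least $d\pi_j/2$ coordinates are non-zero. Lemma~\ref{lem:match}(5) then gives $\delta_{p_j}\gtrsim M$. Fix $M$ so large that this implies $\delta_{p_j}\ge m$. The average power of $\psi_d$ under each $\Pi_j$ is then at least $\beta-o(1)$.

\emph{Truncation.} Let $u=t+K/t$, $E=\{\|\by\|_\infty\le u\}$ and $\Lambda'=n^{-1}\sum_j\Lambda_j\one_E$. By~\eqref{eq:ea}, $e_a(t)^2\phi(t)\le1+t$, so $e_a(t)\lesssim\sqrt d$. Hence, for $a\le5t/8$,
\[
\Pb(t-a)\lesssim\phi(t)\sigma(a)e_a(t)/t\lesssim\sigma(a)/\sqrt d .
\]
Together with~\eqref{eq:tail}, this gives
\[
\eta=1-\E_0\Lambda'\le dG(u)+2\max_jd\pi_j\Pb(u-a_j)\lesssim(1+M)e^{-3K/8}.
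\]

\emph{Second moment.} Expanding the product in each coordinate,
\[
\E_0[\Lambda_j\Lambda_l;E]\le\big(1+\pi_j\pi_l\,\E[L_{a_j}(Z)L_{a_l}(Z);|Z|\le u]\big)^d .
\]
The expectation on the right is at most $2e^{a_ja_l}\Phi(u-a_j-a_l)$. This in turn is at most
\[
C_K\,e^{a_ja_l}\Phi(t-a_j-a_l)=C_K\,\sigma(a_j)\sigma(a_l)\int_{-\infty}^te_{a_j}e_{a_l}\phi .
\]
Lemma~\ref{lem:match}(4) yields $\E_0[\Lambda_j\Lambda_l;E]\le1+C_{K,M}\,e^{-|\rho_d(p_j)-\rho_d(p_l)|/2}$. Since the cells are distinct, $\E_0\Lambda'^2\le1+C'_{K,M}/n$.

By Lemma~\ref{lem:second} for the prior $n^{-1}\sum_j\Pi_j$,
\[
\beta\le\alpha+\eta+\big(C'_{K,M}/n+2\eta\big)^{1/2}+o(1).
\]
This is false if we take first $K$ and then $n$ large. \qed

\subsection{Proof of Corollary~\ref{cor:prod}}

If $n_d(P_d)$ is bounded, the family is thin. Otherwise, let $P_{m,d}$ be any sets satisfying~(i). We can choose $d_1<d_2<\dots$ and exponents $p_{d_m}\in P_{d_m}\setminus\bigcup_{k\le m}P_{k,d_m}$. Any completion to a sequence in the family violates~(ii). Now apply Theorem~\ref{thm:dom}. \qed

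\subsection{Proof of Theorem~\ref{thm:price}}

Write $\ell=\log\log d=2\log t+O(1)$, and
\[
F_p(x)=(|x|/b_p)^p,\qquad g_a(x)=\sqrt{2/d}\,e^{-a^2}\cosh(ax),\qquad\bar g_a(x)=g_a(\min(|x|,t)).
\]

\begin{lemma}\label{lem:laplace}
Let $p=2a^2$, where $a\to\infty$ and $t-2a\to\infty$, and let $a'-a\to0$. Then
\[
\Delta_sF_p\le(c_*+o(1))\Delta_sg_{a'}\quad\text{uniformly in }s\in\R,\qquad
\Delta_af_p\ge(c_*-o(1))\frac{e^{a^2/2}}{\sqrt{2d}} .
\]
\end{lemma}

\begin{proof}
The part of $\E|Z|^{2p}$ from $|Z|>t$ is negligible, by the bounds on $\lambda''$ in the proof of Lemma~\ref{lem:match}. Stirling's formula therefore gives $b_p^p\sim2^{1/4}\sqrt d\,(2a)^pe^{-a^2}$.

Let $k\in\{p-2,p\}$ and fix $v\in\R$. Substituting $a+v+Z=2a+x$ and using dominated convergence,
\begin{equation}\label{eq:laplace}
\frac{\E(a+v+Z)_+^k}{(2a)^ke^{-a^2/2+a'v}}\to\int e^{-x^2/4}\phi(x-v)\,dx=\sqrt{2/3}\,e^{-v^2/6}.
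\end{equation}
For $k=p$ and $v=0$, the part from $a+Z>t$ is negligible. So is $\E|Z|^p\sim\sqrt2\,(2a)^p(2e)^{-a^2}$. Since $c_*=2^{1/4}\sqrt{2/3}$, the second claim follows.

The left side of~\eqref{eq:laplace} is log-concave in $v$, because convolution preserves log-concavity. Its supremum over $v$ therefore also tends to $\sqrt{2/3}$. Taking $k=p-2$ we obtain, uniformly in $s$,
\[
\E|s+Z|^{p-2}\le(1+o(1))\sqrt{2/3}\,(2a)^{p-2}e^{-a^2/2-aa'}\,2\cosh(a's).
\]
As $p(p-1)/(2a)^2\sim a'^2$ and $a^2/2-aa'=-a'^2/2+o(1)$, it follows that
\[
\partial_s^2\,\E F_p(s+Z)\le(c_*+o(1))\,a'^2\sqrt{2/d}\,e^{-a'^2/2}\cosh(a's)=(c_*+o(1))\,\partial_s^2\,\E g_{a'}(s+Z).
\]
Both first derivatives vanish at $s=0$. Integrating twice gives the first claim.
\end{proof}

\textbf{Part 1.} Put $W(g)=\sum_i(g(y_i)-\E g(Z))$. Let $\mathcal A$ be the set of multiples of $1/\ell$ in $[\ell-1,t/2-\ell]$. Let $\mathcal E$ consist of $\bar g_{t/2}$ and of the $f_q$ with $q\in\Q_d$ and $\rho_d(q)\notin(2\ell+2,t-2\ell-2)$. In particular $f_\infty\in\mathcal E$. The test $\chi_d$ rejects if
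\[
\|\by\|_\infty>t+1,\qquad\text{or}\qquad\max_{g\in\mathcal E}W(g)>\ell^{1/4},\qquad\text{or}\qquad\max_{a\in\mathcal A}W(\bar g_a)>\sqrt\ell+1 .
\]

\emph{Size.} For $a\le t/2$ we have
\begin{equation}\label{eq:gsup}
\bar g_a\le g_a(t)\lesssim t^{-1/2}e^{-(t/2-a)^2},\qquad d\,\E\bar g_a(Z)^2\le1+e^{-2a^2}.
\end{equation}
Moreover $|\mathcal E|\lesssim\ell$ and $|\mathcal A|\le t\ell\lesssim\ell e^{\ell/2}$. By Bernstein's inequality and a union bound, the size is at most a constant times $e^{-t}+\ell e^{-c\ell^{1/4}}+\ell e^{-\sqrt\ell}$, for some $c>0$. This tends to $0$.

\emph{Power.} Consider a subsequence on which the power stays away from $1$. By Lemma~\ref{lem:basic}(2), each statistic $W(g)$ above has variance at most $2+2\Delta_\bt g$. Chebyshev's inequality shows that, eventually,
\[
\|\bt\|_\infty\le2t,\qquad\max_{g\in\mathcal E}\Delta_\bt g\le2\ell^{1/4},\qquad\max_{a\in\mathcal A}\Delta_\bt\bar g_a\le(1+o(1))\sqrt\ell .
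\]
In particular $N\lesssim\ell^{1/4}$. It suffices to deduce that $\delta^*\le(c_*+o(1))\sqrt\ell$.

If $a=\sqrt{p/2}\notin[\ell,t/2-\ell]$, Lemma~\ref{lem:interp} gives $\delta_p\lesssim\ell^{1/4}$. So let $a\in[\ell,t/2-\ell]$, and take $a'\in\mathcal A$ with $|a-a'|\le1/\ell$. We bound $\Delta_sf_p$ for $s=|\theta_i|$ in two ranges.

Let $s\le t/2$. For $x\ge t$ we have $\P(|s+Z|>x)\le2\P(|s+Z|>t)e^{-t(x-t)/2}$ and $g_{a'}'(x)\le a'g_{a'}(t)e^{a'(x-t)}$. Since $t/2-a'\ge\ell$, \eqref{eq:gsup} gives $\Delta_s(g_{a'}-\bar g_{a'})\le\P(|s+Z|>t)$. Lemma~\ref{lem:laplace} now yields
\[
\Delta_sf_p\le\Delta_sF_p\le(c_*+o(1))\big(\Delta_s\bar g_{a'}+\P(|s+Z|>t)\big).
\]

Let $s>t/2$. Define $J$ by
\[
e^{J(r)}=\E\big[e^{r(s+Z)-r^2};\,s+Z\le t\big]=e^{rs-r^2/2}\Phi(t-s-r).
\]
By Lemma~\ref{lem:match}(3), $\E f_p(s+Z)\lesssim\P(|s+Z|>t)+e^{J(a)}/\sqrt d$. For $r\le t/2$,
\[
J'(r)\ge s-r-(s+r-t)_+-1\ge t/2-r-1,
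\]
so $J(a)\le J(t/2)+1/2$. Also $e^{J(t/2)}/\sqrt d\lesssim\E\bar g_{t/2}(s+Z)$. Finally,
\[
\E\bar g_{t/2}(s+Z)\ge\tfrac12g_{t/2}(t/2)\ge2\,\E g_{t/2}(Z),
\]
so $\E\bar g_{t/2}(s+Z)\le2\Delta_s\bar g_{t/2}$. Thus $\Delta_sf_p\lesssim\P(|s+Z|>t)+\Delta_s\bar g_{t/2}$.

Summing over the coordinates gives $\delta_p\le(c_*+o(1))\Delta_\bt\bar g_{a'}+O(\ell^{1/4})$, uniformly in $p$. This proves Part 1.

\textbf{Part 2.} We may assume $c>0$. Fix $c'\in(c/c_*,1)$ and $\zeta\in(0,1)$ with $(1+2\zeta)c'^2<1$, and put $M=c'\sqrt\ell$. Take $n\asymp t/\ell$ points $a_j\in[t/8,t/4]$ at mutual distance at least $\ell$, so that $\log n\sim\ell/2$. Let $\pi_j=M\sqrt{2/d}\,e^{-a_j^2/2}$, and let $\Lambda_j$ be the likelihood ratio for $\Pi(a_j,\pi_j)$.

We have $d\pi_j\to\infty$ uniformly in $j$. By Lemma~\ref{lem:laplace}, with prior probability tending to one,
\begin{equation}\label{eq:signal}
\delta^*\ge\delta_{2a_j^2}\ge(c_*-o(1))M\ge c\sqrt\ell .
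\end{equation}
Since $\E(L_a(Z)-1)(L_{a'}(Z)-1)=\cosh(aa')-1\le e^{aa'}/2$,
\[
\E_0\Lambda_j\Lambda_l\le\exp\big(M^2e^{-(a_j-a_l)^2/2}\big).
\]
For $j\ne l$ this is $1+o(1)$.

For $x\ge-\pi_j$, Taylor's theorem gives $(1+x)^{1+\zeta}\le1+(1+\zeta)x+\frac12\zeta(1+\zeta)(1-\pi_j)^{\zeta-1}x^2$. Hence $\E_0\Lambda_j^{1+\zeta}\le\exp(\frac12\zeta(1+\zeta+o(1))M^2)$. Let $B=\exp(\frac12(1+2\zeta)M^2)$. Then $B=o(n)$ and
\[
\E_0[\Lambda_j;\Lambda_j>B]\le B^{-\zeta}\,\E_0\Lambda_j^{1+\zeta}\to0 .
\]
So $\Lambda'=n^{-1}\sum_j\Lambda_j\one\{\Lambda_j\le B\}$ satisfies $\E_0\Lambda'\to1$ and $\E_0\Lambda'^2\le B/n+1+o(1)=1+o(1)$. By Lemma~\ref{lem:second}, the average power of $\psi_d$ under $n^{-1}\sum_j\Pi(a_j,\pi_j)$ is at most $\alpha+o(1)$. Hence some $\bt_d$ satisfying~\eqref{eq:signal} has power at most $\alpha+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:sym}}

Let $n=|\Q_d|\asymp\sqrt{\log d}$. Define vectors indexed by $q\in\Q_d$:
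\[
\bm f=(\bar f_q),\qquad\bm\delta=(\Delta_\bt\bar f_q),\qquad\bm\mu=(\sup\bar f_q),\qquad\bm W=\sum_i\big(\bm f(y_i)-\E\bm f(Z)\big).
\]
Then $\E_\bt\bm W=\bm\delta$ and $D=\|\bm\delta\|_2^2$. Let $\Gamma_\bt=\sum_i\E_\bt\bm f(y_i)\bm f(y_i)^\top$.

\textbf{Bounds on $\Gamma_\bt$.} By Lemma~\ref{lem:match}(3) and~\eqref{eq:ea}, $\mu_q^2\lesssim\phi(z)/(t\Pb(z))$ for finite $q$, where $z=\sqrt{2q}-t$. This is $O(e^{-z^2/2}/t)$ for $z\le0$ and $O((1+z)/t)$ for $z\ge0$. Summing over the grid gives $\|\bm\mu\|_2\lesssim1$.

Splitting at $|Z|=t$ and using Lemma~\ref{lem:match}(3,4), we get
\[
0\le(\Gamma_0)_{qq'}\lesssim e^{-|\rho_d(q)-\rho_d(q')|/2}+\mu_q\mu_{q'} .
\]
Hence $\|\Gamma_0\|_{\mathrm{op}}\lesssim1$. Both $\bar f_q\bar f_{q'}$ and $\mu_{q'}\bar f_q+\mu_q\bar f_{q'}-\bar f_q\bar f_{q'}$ are increasing. So $0\le\Gamma_\bt-\Gamma_0\le\bm\delta\bm\mu^\top+\bm\mu\bm\delta^\top$ entrywise, and
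\begin{equation}\label{eq:gram}
\|\Gamma_\bt\|_{\mathrm{op}}\lesssim1+\sqrt D,\qquad\|\Gamma_\bt\|_F^2\lesssim n+D,\qquad\tr\Gamma_\bt\lesssim n+\sqrt D .
\end{equation}

\textbf{Proof of~\eqref{eq:ID}.} Write $w=w_\bt$, and note that $\E[w(Z);|Z|>t]\le N$. Hence
\[
\Delta_\bt\bar f_q\le\E[\bar f_q(Z)w(Z);|Z|\le t]+\mu_qN .
\]
The squares of the first terms sum to at most $\|\Gamma_0\|_{\mathrm{op}}\,d^{-1}\E[w(Z)^2;|Z|\le t]$. So $D\lesssim1+I$.

For the converse let $U=w\sqrt\phi$. It is a positive combination of functions $\sinh^2(sx/2)e^{-x^2/4}$, and the logarithm of each has second derivative at least $-2/x^2-1/2$. For $x\ge1$ and $|v|\le1/2$ this implies $U(x)\lesssim U(x-v)+U(x+v)$.

Let $x\in[1,t-1/t]$ and $h=\min(1/2,t-x)$. Assign a finite $q\in\Q_d$ to $x$ as follows. If $h=1/2$, choose $q\le t^2/2$ with $|x_q-x|\le1$. Otherwise choose $q\ge t^2/2$ with $h\le h_q<eh$. In both cases $h\asymp h_q$, and Lemma~\ref{lem:match}(2) applies on $[x-h,x+h]$. By Lemma~\ref{lem:basic}(3),
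\[
\Delta_\bt\bar f_q\gtrsim\int_{x-h}^{x+h}f_q\sqrt\phi\,U\gtrsim\frac1{\sqrt{dh_q}}\int_{x-h}^{x+h}U\gtrsim\sqrt{\frac{h_q}d}\,U(x).
\]
The points assigned to a given $q$ lie in an interval of length $O(h_q)$. Hence $d^{-1}\int_1^{t-1/t}U^2\lesssim D$.

On $[0,1]$ we have $U^2\lesssim U(1)^2\lesssim dD$. On $[t-1/t,t]$ we have $w\le w(t)\le dN$, so this interval contributes $O(N^2)$ to $I$. Thus $I\lesssim1+D$.

\textbf{Part 1, sufficiency.} In the dimensions where $D\ge(\|\bt\|_\infty-t)_+$, reject if $\bm\delta^\top\bm W\ge D/2$. By~\eqref{eq:gram} and Chebyshev's inequality, both error probabilities are $O(D^{-1/2})$. In the other dimensions, reject if $\|\by\|_\infty\ge(t+\|\bt\|_\infty)/2$. Both tests are symmetric, and by~\eqref{eq:ID} both error probabilities tend to $0$.

\textbf{Part 1, necessity.} Suppose that $I+(\|\bt\|_\infty-t)_+\le M$ along a subsequence. Let $E=\{\|\by\|_\infty\le t\}$. By Lemma~\ref{lem:basic}(4), $\P_0(E)$ and $\P_\bt(E)$ are bounded away from zero. So are the probabilities $\P(|\theta_i+Z|\le t)$.

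Let primes denote moments with respect to the law of $|Z|$ given $|Z|\le t$. Put $\tilde L_i=L_{\theta_i}/\E'L_{\theta_i}$ and $A_{ik}=\Cov'(\tilde L_i,\tilde L_k)$. These covariances are non-negative, because the functions are increasing. Hence
\[
\sum_{i,k}A_{ik}\le C_M\Var'(w)\le C'_M\,d .
\]
Conditionally on $E$, the likelihood ratio of the randomly permuted vector $(|y_i|)$ is $\Lambda=\E_\tau\prod_i\tilde L_{\tau(i)}(y_i)$, where $\tau$ is a uniform permutation. Expand the product and use $d(d-1)\cdots(d-r+1)\ge(d/e)^r$ to get
\[
\E_0[\Lambda^2\mid E]=\E_\tau\prod_i(1+A_{i\tau(i)})\le\sum_{r=0}^d\frac{(\sum_{i,k}A_{ik})^r}{r!\,d(d-1)\cdots(d-r+1)}\le e^{eC'_M}.
\]
For a symmetric $\varphi_d\in\T_0$, the Cauchy--Schwarz inequality gives $\E_\bt[\varphi_d\mid E]=\E_0[\varphi_d\Lambda\mid E]\to0$. So its power is at most $1-\P_\bt(E)+o(1)$.

\textbf{Part 2.} Write $\bm W-\bm\delta=\bm V=\sum_i\bm\xi_i$, where the $\bm\xi_i$ are independent and centered with $\|\bm\xi_i\|_2\le\|\bm\mu\|_2$. The covariance matrix $\Sigma_\bt$ of $\bm V$ is at most $\Gamma_\bt$ in the positive semidefinite order. By~\eqref{eq:gram},
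\[
\Var\|\bm V\|_2^2\le2\|\Sigma_\bt\|_F^2+\sum_i\E\|\bm\xi_i\|_2^4\lesssim n+D,\qquad\Var(\bm\delta^\top\bm V)\lesssim D+D^{3/2}.
\]
Moreover $\Delta_\bt\bar f_q^{\,2}\ge0$, and $(\E\bar f_q(s+Z))^2-(\E\bar f_q(Z))^2\le2\mu_q\Delta_s\bar f_q$. Hence $\tr\Sigma_\bt\ge\tr\Sigma_0-2\bm\mu^\top\bm\delta$. Expanding the square,
\[
\|\bm W\|_2^2\ge\tr\Sigma_0+D-O_\P\big(\sqrt n+D^{3/4}\big).
\]
Under the null, $\|\bm W\|_2^2$ has mean $\tr\Sigma_0$ and variance $O(n)$.

Reject if $\|\bm W\|_2^2\ge\tr\Sigma_0+K\sqrt n$ or $\|\by\|_\infty>t+1$. For a large fixed $K$ the size is eventually at most $\alpha$, and randomization makes it equal to $\alpha$. The power tends to $1$ along every subsequence on which $D/\sqrt n\to\infty$ or $\|\bt\|_\infty-t\to\infty$. The claim follows from~\eqref{eq:ID}.

\textbf{Part 3.} Let $k=\lfloor t/4\rfloor$ and $r=\big(\max(\omega_d,k^{-1/2})/k\big)^{1/2}$. Then $r^2k\to0$, $rk\to\infty$ and $\omega_d\sqrt k=o(rk)$. Draw independent Bernoulli$(r)$ variables $B_1,\dots,B_k$, and put $\pi_j=e^{-j^2/2}/\sqrt d$. Given the $B_j$, let the coordinates of $\bt$ be i.i.d., equal to $j$ and to $-j$ with probability $B_j\pi_j/2$ each, and equal to $0$ otherwise.

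We have $d\pi_j\ge d^{1/4}$. So with probability tending to one, $\sum_jB_j\ge rk/2$, and each $j$ with $B_j=1$ occurs at least $d\pi_j/2$ times among the $|\theta_i|$. Restricting to $Z\in[2j-1,2j]$ shows that $\E[(\cosh(jZ)-1)^2;|Z|\le t]\gtrsim e^{2j^2}$. Dropping the non-negative cross terms in $w_\bt^2$, we obtain on this event
\begin{equation}\label{eq:Ilow}
I(\bt)\gtrsim\frac1d\sum_jB_j(d\pi_j)^2e^{j^2}=\sum_jB_j\gtrsim rk .
\end{equation}

Let $(B_l')$ be an independent copy of $(B_j)$, and put $v_j=\sum_lB'_le^{-(j-l)^2/2}$. Then $v_j\le3$ and $\sum_jv_j\le3\sum_lB_l'$. For an absolute constant $C$, the likelihood ratio of the prior satisfies
\[
\E_0\Lambda^2\le\E\exp\Big(\sum_jB_jv_j\Big)\le\E\exp\Big(Cr\sum_lB'_l\Big)\le\exp\big(kr(e^{Cr}-1)\big)\to1 .
\]
By Lemma~\ref{lem:second}, some $\bt_d$ satisfying~\eqref{eq:Ilow} has power at most $\alpha+o(1)$. For this array $I(\bt_d)\ge\omega_d(\log d)^{1/4}$ eventually. Also $I(\bt_d)\to\infty$, so the array is symmetrically detectable by Part~1. \qed

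\end{document}
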